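\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PS}{\mathrm P}
\newcommand{\dR}{\mathsf d}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
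\numberwithin{equation}{section}

\title[Linearity defect of powers of fiber products]{Linearity defect and Betti numbers of powers of fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\mm)$ and $(S,\nn)$ be polynomial rings over an arbitrary field $k$, and let $F=I+J+\mm\nn$ be the fiber product of homogeneous ideals $I\subseteq\mm^2$ and $J\subseteq\nn^2$. We give exact formulas for the linearity defect and the graded Betti numbers of every power of $F$. Nguyen and Vu asked whether $\lind F^s$ equals $\max_{i\in[1,s]}\{\lind(\mm^{s-i}I^i),\lind(\nn^{s-i}J^i)\}$. We prove that it does if $\chara k=0$, if $I$ and $J$ are monomial ideals, or if $s\gg0$. In general $\lind F^s$ is this number or the next one, and we determine which. The larger value occurs in every positive characteristic and for every $s\ge2$. The examples come from ideals with $I^N:\mm\not\subseteq I$. They also give a negative answer to a question of Nguyen and Vu on Tor-vanishing, and show that proper powers of homogeneous ideals need not be Golod in positive characteristic.
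\end{abstract}

\maketitle

\section{Introduction}

Much is known about the free resolutions of large powers of a homogeneous ideal, but formulas that hold for every power are available for few constructions. This paper deals with one such construction, the fiber product. Our aim is to compute the linearity defect of all of its powers over an arbitrary field.

Let $(R,\mm)$ and $(S,\nn)$ be standard graded polynomial rings of positive dimension over a field $k$, and let $T=R\otimes_kS$. The \emph{fiber product} of homogeneous ideals $I\subseteq\mm^2$ and $J\subseteq\nn^2$ is the ideal $F=I+J+\mm\nn$ of $T$, which defines the algebra $(R/I)\times_k(S/J)$. We write $\lind$ for the linearity defect (see Section~\ref{sect_background}), and for $s\ge1$ we set
\[
\lambda_s(I)=\max_{i\in[1,s]}\lind_R(\mm^{s-i}I^i).
\]

Nguyen and Vu \cite{NV} proved that $\lind_TF=\max\{\lind_RI,\lind_SJ\}$. Assuming that $\chara k=0$ or that $I$ and $J$ are monomial ideals, they computed the depth and regularity of $F^s$ and obtained the bounds
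\begin{equation}\label{eq_NV}
\max\{\lind_RI^s,\lind_SJ^s\}\le\lind_TF^s\le\max\{\lambda_s(I),\lambda_s(J)\};
\end{equation}
see \cite[Theorems 5.1, 6.1 and 7.1]{NV}. The assumption is used to show that the inclusions
\begin{equation}\label{eq_incl}
\mm^{s-i}I^i\longrightarrow\mm^{s-i+1}I^{i-1}\qquad(1\le i\le s)
\end{equation}
are \emph{Tor-vanishing}, that is, induce zero on $\Tor^R(k,-)$. They asked whether these maps are always Tor-vanishing \cite[Question 4.2]{NV}, and whether the upper bound in \eqref{eq_NV} is the exact value over every field \cite[Question 7.3]{NV}. Later, Do, Nguyen and Seyed Fakhari \cite{DNS} established the depth and regularity formulas in all characteristics, using local cohomology in place of the maps \eqref{eq_incl}. To our knowledge, \eqref{eq_NV} has remained the best result on $\lind_TF^s$ for $s\ge2$, and both questions have remained open.

We settle both. The formula for $\lind_TF^s$ needs one more invariant of each factor:
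\[
\tau_s(I)=\sup\bigl\{j:\Tor^R_j(k,-)\text{ is non-zero on \eqref{eq_incl} for some }i\in[2,s]\bigr\},
\]
where $\sup\emptyset=-\infty$. (For $i=1$ the map is Tor-vanishing for degree reasons.)

\begin{thm}[Theorem \ref{thm_ld} and Corollary \ref{cor_tau}]\label{thm_main1}
Over any field and for all $s\ge1$,
\[
\lind_TF^s=\max\{\lambda_s(I),\ \lambda_s(J),\ \tau_s(I)+1,\ \tau_s(J)+1\}.
\]
Moreover, $\tau_s(I)\le\lambda_s(I)$ and $\tau_s(J)\le\lambda_s(J)$. So, with $\lambda=\max\{\lambda_s(I),\lambda_s(J)\}$, we have $\lind_TF^s=\lambda+1$ if $\max\{\tau_s(I),\tau_s(J)\}=\lambda$, and $\lind_TF^s=\lambda$ otherwise.
\end{thm}

In particular, the upper bound in \eqref{eq_NV} is an equality under the hypotheses of \cite{NV}, and in further cases.

\begin{cor}[Corollary \ref{cor_ld}]\label{cor_main2}
The equality
\[
\lind_TF^s=\max_{i\in[1,s]}\bigl\{\lind_R(\mm^{s-i}I^i),\lind_S(\nn^{s-i}J^i)\bigr\}
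\]
holds for all $s\ge1$ if $\chara k=0$ or if $I$ and $J$ are monomial ideals. For arbitrary $k$, $I$ and $J$, it holds for all $s\gg0$.
\end{cor}

On the other hand, the terms involving $\tau_s$ cannot be omitted in any positive characteristic. Both questions of Nguyen and Vu have negative answers there, and even the upper bound in \eqref{eq_NV} fails.

\begin{thm}[Theorem \ref{thm_example} and Corollary \ref{cor_example}]\label{thm_main3}
Let $k$ be any field of positive characteristic and let $N\ge2$. In the polynomial ring $R$ in $m=3^N$ variables over $k$, there is a homogeneous ideal $I\subseteq\mm^2$ with $I^N:\mm\not\subseteq I$. For this ideal, \eqref{eq_incl} is not Tor-vanishing whenever $2\le i\le s\le N$. If $\dim S\le m$, then for every $J$ and all $2\le s\le N$,
\[
\lind_TF^s=m=\max\{\lambda_s(I),\lambda_s(J)\}+1.
\]
\end{thm}

The proofs in \cite{NV} go through Betti splittings of $F^s$, which depend on the Tor-vanishing of \eqref{eq_incl}. We work instead with mapping cones that need not be minimal, and keep track of what cancels. This also gives all the graded Betti numbers of $F^s$, even when $R$ and $S$ are only Koszul algebras (Theorem~\ref{thm_Betti}). As a consequence, the regularity formula of \cite{NV,DNS} extends to Koszul algebras (Corollary~\ref{cor_reg}). The lower bound $\lind_TF^s\ge\tau_s(I)+1$ needs a separate idea: the quotient of $F^s$ that accounts for $I$ is invariant under coordinate changes that mix the variables of $R$ and $S$, although $F^s$ itself need not be.

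We give one application outside the setting of fiber products. Herzog and Huneke \cite{HHu} proved that in characteristic zero, $R/I^t$ is Golod for every proper homogeneous ideal $I$ and every $t\ge2$. In any characteristic this holds for $t\gg0$, by Herzog, Welker and Yassemi \cite{HWY}. De Stefani \cite{DS} showed that products of two ideals can fail to be Golod. It turns out that powers can fail as well.

\begin{thm}[Corollary \ref{cor_Golod}]\label{thm_main4}
Over any field of positive characteristic and for any $N\ge2$, there is a proper homogeneous ideal in a polynomial ring whose $t$-th power is not Golod for any $2\le t\le N$.
\end{thm}

Section~\ref{sect_background} describes the linear part of a mapping cone. Section~\ref{sect_Betti} contains the decomposition of $F^s$ and the computation of its Betti numbers. We study the maps \eqref{eq_incl} in Section~\ref{sect_Tor} and prove Theorem~\ref{thm_main1} in Section~\ref{sect_ld}, where it is also extended to any number of factors. The examples are constructed in Section~\ref{sect_example} and applied to Golod rings in Section~\ref{sect_Golod}. Statement numbers in \cite{NV} refer to the arXiv version.

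\section{Background}\label{sect_background}

In this section $(Q,\qq)$ is a standard graded $k$-algebra. Modules are finitely generated and graded, and maps preserve degrees. For a $Q$-module $M$ we put
\[
\PS_M=\sum_{i,j}\dim_k\Tor^Q_i(k,M)_j\,u^iv^j,\qquad \reg_QM=\sup\{j-i:\Tor^Q_i(k,M)_j\ne0\}.
\]

\subsection{Linearity defect}
Write each graded free module as $Q\otimes_kV$ with $V$ a graded vector space. A map $\Theta\colon Q\otimes_kV'\to Q\otimes_kV$ is then uniquely a sum $\sum_{d\ge0}\Theta_{[d]}$ of $Q$-linear maps with $\Theta_{[d]}(V')\subseteq Q_d\otimes_kV$. In terms of matrices, $\Theta_{[d]}$ retains the entries of degree $d$.

Let $(X,\partial)$ be the minimal free resolution of $M$, so that $\partial_{[0]}=0$. The complex $\linp M=(X,\partial_{[1]})$ is the \emph{linear part} of $X$. Up to isomorphism it depends only on $M$. The \emph{linearity defect} \cite{EFS,HIy} is
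\[
\lind_QM=\sup\{i:H_i(\linp M)\ne0\},\qquad \lind_Q0=0.
\]
Over a polynomial ring, $\lind_QM=0$ if and only if $M$ is componentwise linear \cite[Theorem 3.2.8]{Ro}.

We say that $M$ has a \emph{$d$-linear resolution} if $X_i$ is generated in degree $d+i$ for all $i$; in that case $\linp M=X$. The algebra $Q$ is \emph{Koszul} if $k$ has a $0$-linear resolution. Then $\qq^b$ has a $b$-linear resolution for all $b\ge0$, by induction on $b$.

If $M$ and $M'$ are modules over $Q$ and $Q'$, the tensor product over $k$ of their minimal resolutions is the minimal resolution of $M\otimes_kM'$ over $Q\otimes_kQ'$. Hence $\linp(M\otimes_kM')=\linp M\otimes_k\linp M'$.

\subsection{Linear parts of mapping cones}
The next lemma records the effect on linear parts of the usual cancellation of units in a non-minimal resolution.

\begin{lem}\label{lem_cone}
Let $0\to M'\to M\to M''\to0$ be exact, and let $\Theta\colon X'\to X$ lift $M'\to M$ to the minimal resolutions. Then $\Theta_{[0]}\colon\linp M'\to\linp M$ is a chain map, $\Theta_{[1]}$ induces a chain map $\psi\colon\Ker\Theta_{[0]}\to\Coker\Theta_{[0]}$, and
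\[
\linp M''\cong\Cone(\psi).
\]
\end{lem}

\begin{proof}
The components of degrees $1$ and $2$ of the identity $\partial\Theta=\Theta\partial'$ are
\[
\partial_{[1]}\Theta_{[0]}=\Theta_{[0]}\partial'_{[1]},\qquad
\partial_{[1]}\Theta_{[1]}+\partial_{[2]}\Theta_{[0]}=\Theta_{[1]}\partial'_{[1]}+\Theta_{[0]}\partial'_{[2]}.
\]
They give the first two assertions.

Since $\Theta_{[0]}$ is extended from a map of vector spaces, there are decompositions of graded free modules $X'=K\oplus D'$ and $X=C\oplus D$, also extended from $k$, such that $K=\Ker\Theta_{[0]}$ and $\Theta_{[0]}$ maps $D'$ isomorphically onto $D$. The complex $(Z,\delta)=\Cone(\Theta)$ is a free resolution of $M''$. Its differential maps $C\oplus D\oplus K$ into $\qq Z$, and agrees on $D'$ with $\Theta_{[0]}$ modulo $\qq Z$. By Nakayama's lemma, $\delta$ is injective on $D'$ and
\[
Z=C\oplus K\oplus D'\oplus\delta(D').
\]
The subcomplex $D'\oplus\delta(D')$ is contractible, so the quotient $\overline Z=C\oplus K$ is again a free resolution of $M''$.

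The image of $D'$ in $\overline Z$ is zero, and that of $D$ lies in $\qq\overline Z$. As $\delta(C\oplus K)\subseteq\qq Z$, the differential of $\overline Z$ is congruent modulo $\qq^2$ to the block of $\delta$ from $C\oplus K$ to $C\oplus K$. Thus $\overline Z$ is minimal, and its linear part is $\Cone(\psi)$.
\end{proof}

\begin{lem}\label{lem_linear_sub}
Let $0\to M'\to M\to M''\to0$ be exact. Assume that $M'$ has a $d$-linear resolution and that $M$ is generated in degrees $\ge d$. Then $\PS_M=\PS_{M'}+\PS_{M''}$ and $\lind_QM=\lind_QM''$.
\end{lem}

\begin{proof}
The space $\Tor_{i+1}^Q(k,M'')$ lives in degrees $\ge d+i+1$, while $\Tor^Q_i(k,M')$ lives in degree $d+i$. So the connecting maps vanish, which proves the first equality. It also shows that $\Theta_{[0]}$ is injective, in the notation of Lemma~\ref{lem_cone}. That lemma then gives an exact sequence
\[
0\to X'\xrightarrow{\Theta_{[0]}}\linp M\to\linp M''\to0.
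\]
As $X'$ resolves $M'$, it suffices to show that $M'=H_0(X')\to H_0(\linp M)$ is injective.

Let $\varepsilon\colon X_0\to M$ agree with the augmentation on the basis elements of degree $d$ and vanish on the others. If $e\in X_1$ is a basis element of degree $d+1$, then $\partial_{[1]}e=\partial e$ involves only basis elements of degree $d$. If $\deg e>d+1$, then $\partial_{[1]}e$ involves none of them. In both cases $\varepsilon(\partial_{[1]}e)=0$. So $\varepsilon$ induces a map $H_0(\linp M)\to M$, and its composite with $M'\to H_0(\linp M)$ is the given injection.
\end{proof}

\section{Betti numbers of powers of fiber products}\label{sect_Betti}

\begin{notn}\label{notn}
Let $(R,\mm)$ and $(S,\nn)$ be Koszul algebras of positive Krull dimension over $k$, and let $I\subseteq\mm^2$, $J\subseteq\nn^2$ be homogeneous ideals. Let $F=I+J+\mm\nn\subseteq T=R\otimes_kS$, and fix $s\ge1$. Put
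\[
U_b=\mm^bI^{s-b}\quad(0\le b\le s-1),\qquad U_{-1}=U_s=0.
\]
For $1\le b\le s-1$ we have $U_{b-1}\subseteq\mm U_b$. Let
\[
\varphi_b\colon\Tor^R(k,U_{b-1})\to\Tor^R(k,U_b)
\]
be the map induced by inclusion, and put $\varphi_0=\varphi_s=0$. Finally, let
\[
A=(F^s+\nn^sT)/\nn^sT,\qquad B=(F^s+\mm^sT)/\mm^sT.
\]
\end{notn}

Every statement about $A$ has a counterpart for $B$, obtained by exchanging $(R,I)$ and $(S,J)$. We give $T$ its natural bigrading, and call the second component of the bidegree the \emph{$S$-degree}.

\begin{lem}\label{lem_decomp}
With Notation \ref{notn}, the following hold.
\begin{enumerate}[\quad\rm(i)]
\item $A=\bigoplus_{b=0}^{s-1}U_b\otimes_kS_b$ as a submodule of $T/\nn^sT$. In particular, $A$ does not depend on $J$.
\item There is an exact sequence $0\to\mm^s\nn^s\to F^s\to A\oplus B\to0$.
\item There is an exact sequence of $T$-modules
\[
0\to\bigoplus_{b=0}^{s-1}U_b\otimes_k\nn^{b+1}\xrightarrow{\ \theta\ }\bigoplus_{b=0}^{s-1}U_b\otimes_k\nn^b\to A\to0.
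\]
On the $b$-th summand, $\theta$ is the inclusion into $U_b\otimes_k\nn^b$ minus the inclusion into $U_{b+1}\otimes_k\nn^{b+1}$, the second term being omitted for $b=s-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $IJ\subseteq(\mm\nn)^2$, we have $F^s=(I+\mm\nn)^s+(J+\mm\nn)^s$; compare \cite[Proposition 4.4(1)]{NV}. The second summand lies in $\nn^sT$, and the first is $\mm^s\nn^s+\sum_{c<s}U_c\nn^c$. So the part of $F^s$ of $S$-degree $b<s$ is $\sum_{c\le b}U_c\otimes_kS_b=U_b\otimes_kS_b$.

(ii) As $F^s$ lives in total degrees $\ge2s$, the module $A$ lives in bidegrees $(a,b)$ with $b<s<a$, and $B$ in those with $a<s<b$. Hence the natural map $F^s\to A\oplus B$ is surjective. Its kernel is $F^s\cap\mm^sT\cap\nn^sT=\mm^s\nn^s$.

(iii) The map onto $A$ is induced by the inclusions $U_b\nn^b\subseteq F^s$. In $S$-degree $c<s$, the sequence is obtained by tensoring $S_c$ with the exact sequence
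\[
0\to\bigoplus_{b<c}U_b\to\bigoplus_{b\le c}U_b\to U_c\to0,
\]
whose last map is summation. In $S$-degree $c\ge s$, the module $A$ vanishes and $\theta$ is a unitriangular automorphism of $\bigoplus_{b<s}U_b\otimes_kS_c$.
\end{proof}

The ideal $\mm^s\nn^s=\mm^s\otimes_k\nn^s$ has a $2s$-linear resolution. So Lemmas \ref{lem_linear_sub} and \ref{lem_decomp}(ii) give
\begin{equation}\label{eq_reduction}
\PS_{F^s}=\PS_{\mm^s}\PS_{\nn^s}+\PS_A+\PS_B,\qquad\lind_TF^s=\max\{\lind_TA,\lind_TB\}.
\end{equation}

\begin{thm}\label{thm_Betti}
With Notation \ref{notn}, let $\rho_b=\sum_{i,j}\dim_k(\Img\varphi_b)_{i,j}\,u^iv^j$. Then $\PS_{F^s}=\PS_{\mm^s}\PS_{\nn^s}+\PS_A+\PS_B$, where
\[
\PS_A=\sum_{b=0}^{s-1}\Bigl(\PS_{U_b}\bigl(\PS_{\nn^b}+u\PS_{\nn^{b+1}}\bigr)-(1+u)\rho_b\PS_{\nn^b}\Bigr),
\]
and $\PS_B$ is given by the symmetric expression. Here $\PS_{U_b}$ and $\PS_{\mm^s}$ are taken over $R$, and $\PS_{\nn^b}$ over $S$.
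\end{thm}

\begin{proof}
For degree reasons, $\nn^{b+1}\to\nn^b$ is Tor-vanishing. Hence $\Tor^T(k,\theta)$ is the direct sum of the maps $-\varphi_{b+1}\otimes1$. Lemma~\ref{lem_decomp}(iii) therefore yields an exact sequence
\begin{multline}\label{eq_TorA}
0\to\bigoplus_{b=0}^{s-1}\Coker\varphi_b\otimes_k\Tor^S(k,\nn^b)\to\Tor^T(k,A)\\
\to\bigoplus_{b=0}^{s-1}\Ker\varphi_{b+1}\otimes_k\Tor^S(k,\nn^{b+1})\to0,
\end{multline}
in which the surjection lowers homological degree by one. Thus
\[
\PS_A=\sum_{b=0}^{s-1}\Bigl((\PS_{U_b}-\rho_b)\PS_{\nn^b}+u(\PS_{U_b}-\rho_{b+1})\PS_{\nn^{b+1}}\Bigr).
\]
Now use $\rho_0=\rho_s=0$ and \eqref{eq_reduction}.
\end{proof}

For polynomial rings, the following consequence is due to Do, Nguyen and Seyed Fakhari \cite{DNS}.

\begin{cor}\label{cor_reg}
With Notation \ref{notn},
\[
\reg_TF^s=\max_{i\in[1,s]}\bigl\{2s,\ \reg_R(\mm^{s-i}I^i)+s-i,\ \reg_S(\nn^{s-i}J^i)+s-i\bigr\}.
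\]
\end{cor}

\begin{proof}
By \eqref{eq_reduction} it suffices to show that $\reg_TA=\max_{0\le b<s}\{\reg_RU_b+b\}$. Each $\nn^b$ is non-zero and has a $b$-linear resolution. So by \eqref{eq_TorA}, $\reg_TA$ is the supremum of the numbers $j-i+b$ such that $\Coker\varphi_b$ or $\Ker\varphi_{b+1}$ is non-zero in bidegree $(i,j)$. This proves ``$\le$''.

Conversely, take a non-zero class in $\Tor_i^R(k,U_b)_j$ and apply $\varphi_{b+1},\varphi_{b+2},\dots$ as long as the result is non-zero. Since $\varphi_s=0$, we reach a non-zero element of $\Ker\varphi_{c+1}$ with $b\le c<s$. Hence $\reg_TA\ge j-i+c\ge j-i+b$.
\end{proof}

\section{Tor-vanishing}\label{sect_Tor}

From now on, $R=k[x_1,\dots,x_m]$ and $S=k[y_1,\dots,y_n]$ are polynomial rings with $m,n\ge1$. In Notation~\ref{notn} we then have
\[
\lambda_s(I)=\max_{0\le b<s}\lind_RU_b,\qquad \tau_s(I)=\sup\{j:\varphi_b\ne0\text{ on }\Tor_j\text{ for some }b\}.
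\]

In characteristic zero, part (i) of the next result is \cite[Lemma 4.1]{NV}, which rests on the differential methods of Herzog and Huneke \cite{HHu} and Ahangari Maleki \cite{A}. The proof of (ii) adapts the use of Rees algebras in the study of large powers in \cite{HWY,A}.

\begin{prop}\label{prop_Tor}
Let $I\subseteq\mm^2$ be a homogeneous ideal. For $b\ge0$ and $t\ge1$, let $\iota_{b,t}$ be the inclusion of $U=\mm^bI^t$ in $U'=\mm^{b+1}I^{t-1}$.
\begin{enumerate}[\quad\rm(i)]
\item The map $\Tor^R(k,\iota_{b,t})$ vanishes in every internal degree $d$ such that $d\ne0$ in $k$.
\item The map $\iota_{b,t}$ is Tor-vanishing for all but finitely many pairs $(b,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Identify the Koszul complex of $R$ with the algebra $\Omega$ of polynomial differential forms, where $\deg\dR x_l=1$ and the differential $\kappa$ sends $\dR x_l$ to $x_l$. Then $\Tor^R(k,U)=H(U\Omega,\kappa)$. With $\dR$ the exterior derivative, Cartan's formula says that $\kappa\dR+\dR\kappa$ is multiplication by $d$ on forms of internal degree $d$. Indeed, both operators are derivations, and they agree on $x_l$ and $\dR x_l$.

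The partial derivatives of elements of $I$ lie in $\mm$, and $I\subseteq\mm^2$. So the product rule gives $\dR(U\Omega)\subseteq U'\Omega$. If $z\in U\Omega$ is a cycle of internal degree $d\neq0$ in $k$, then $z=\kappa(d^{-1}\dR z)$ is a boundary in $U'\Omega$.

(ii) The multi-Rees algebra $\mathcal R=\bigoplus_{b,t\ge0}\mm^bI^t$ is noetherian. Hence its Koszul homology
\[
H(x_1,\dots,x_m;\mathcal R)=\bigoplus_{b,t\ge0}\Tor^R(k,\mm^bI^t)
\]
is a finitely generated bigraded $\mathcal R$-module. So for $b+t\gg0$ and $t\ge1$, the space $\Tor^R(k,U)$ is spanned by the images of the maps induced by the multiplications
\[
x_l\colon\mm^{b-1}I^t\to U\quad(\text{if }b\ge1),\qquad h\colon\mm^bI^{t-1}\to U\quad(h\in I).
\]
Compose these with $\iota_{b,t}$. The first becomes $x_l$ times the inclusion $\mm^{b-1}I^t\subseteq U'$. For the second, write $h=\sum_lx_lh_l$ with $h_l\in\mm$. The composite is then the sum over $l$ of $x_l$ times the multiplication $h_l\colon\mm^bI^{t-1}\to U'$. Since $\mm$ annihilates $\Tor^R(k,U')$, all the composites induce zero.
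\end{proof}

\begin{cor}\label{cor_tau}
Either $\tau_s(I)=-\infty$ or $1\le\tau_s(I)\le\lambda_s(I)$. The first alternative holds in each of the following cases:
\begin{enumerate}[\quad\rm(i)]
\item $\chara k=0$;
\item $I$ is a monomial ideal;
\item $s\gg0$;
\item $\chara k\ge\dim R+\reg(\mm^{s-i}I^i)$ for all $2\le i\le s$.
\end{enumerate}
\end{cor}

\begin{proof}
Cases (i) and (iv) follow from Proposition~\ref{prop_Tor}(i), since $\Tor^R(k,U_b)$ lives in internal degrees $d$ with $0<d<\dim R+\reg U_b$. Case (iii) is Proposition~\ref{prop_Tor}(ii). For monomial ideals, the maps \eqref{eq_incl} are Tor-vanishing by \cite[Lemma 4.1(ii)]{NV}.

Now suppose that $\varphi_b$ is non-zero on $\Tor_j^R(k,U_{b-1})_d$, where $1\le b\le s-1$. Then $j\ge1$, because $U_{b-1}\subseteq\mm U_b$. Also $d=0$ in $k$, so $\varphi_b$ vanishes in internal degree $d-1$. Let $\Phi$ lift $U_{b-1}\to U_b$ to the minimal resolutions, so that $\Phi_{[0]}=R\otimes_k\varphi_b$. Choose a basis element $e$ of bidegree $(j,d)$ with $e'=\Phi_{[0]}e\ne0$. As $\partial_{[1]}e$ involves only basis elements of degree $d-1$,
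\[
\partial_{[1]}e'=\Phi_{[0]}\partial_{[1]}e=0.
\]
So $e'$ is a cycle of $\linp U_b$. It is not a boundary, since it does not lie in $\mm\cdot\linp U_b$. Hence $j\le\lind_RU_b\le\lambda_s(I)$.
\end{proof}

\section{Linearity defect}\label{sect_ld}

\begin{thm}\label{thm_ld}
Use Notation \ref{notn}, with $R$ and $S$ polynomial rings. Then $\lind_TA=\max\{\lambda_s(I),\tau_s(I)+1\}$. Consequently,
\[
\lind_TF^s=\max\{\lambda_s(I),\ \lambda_s(J),\ \tau_s(I)+1,\ \tau_s(J)+1\}.
\]
\end{thm}

\begin{proof}
By \eqref{eq_reduction} and symmetry, it is enough to prove the first equality. Write $\lambda=\lambda_s(I)$, $\tau=\tau_s(I)$ and $Z=\linp A$.

\medskip\noindent
\textsf{Step 1: a description of $Z$.}
Let $G^b$ be the minimal resolution of $U_b$ over $R$, and let $L^b=\linp U_b$. For $1\le b\le s-1$, let $\Phi^b\colon G^{b-1}\to G^b$ lift the inclusion, and put $\Phi^0=\Phi^s=0$. Thus $\Phi^b_{[0]}=R\otimes_k\varphi_b$ is a chain map $L^{b-1}\to L^b$. Consider the complexes of free $R$-modules
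\[
K^b=\Ker\Phi^{b+1}_{[0]}\subseteq L^b,\qquad D^b=\Img\Phi^b_{[0]}\subseteq L^b,\qquad C^b=L^b/D^b.
\]
Let $\alpha^b\colon K^b\to L^b\to C^b$ be the natural map. Let $\beta^b\colon K^b\to C^{b+1}$ be the chain map induced by $\Phi^{b+1}_{[1]}$, as in Lemma~\ref{lem_cone}; it is zero for $b=s-1$.

Let $Y^b$ be the minimal resolution of $\nn^b$ over $S$, and let $\eta^b\colon Y^{b+1}\to Y^b$ lift the inclusion. For degree reasons, the differential of $Y^b$ and the map $\eta^b$ have linear entries.

The map $\theta$ of Lemma~\ref{lem_decomp}(iii) is lifted by the map
\[
\Theta\colon\bigoplus_{b=0}^{s-1}G^b\otimes_kY^{b+1}\to\bigoplus_{b=0}^{s-1}G^b\otimes_kY^b
\]
given on the $b$-th summand by $1\otimes\eta^b-\Phi^{b+1}\otimes1$. On that summand $\Theta_{[0]}=-\Phi^{b+1}_{[0]}\otimes1$ and $\Theta_{[1]}=1\otimes\eta^b-\Phi^{b+1}_{[1]}\otimes1$. By Lemma~\ref{lem_cone}, $Z\cong\Cone(\psi)$, where
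\begin{equation}\label{eq_psi}
\psi\colon\bigoplus_{b=0}^{s-1}K^b\otimes_kY^{b+1}\to\bigoplus_{b=0}^{s-1}C^b\otimes_kY^b
\end{equation}
is given on the $b$-th summand by $\alpha^b\otimes\eta^b-\beta^b\otimes1$.

By the K\"unneth formula, $H_i(\psi)$ is a map
\[
\bigoplus_bH_i(K^b)\otimes_k\nn^{b+1}\to\bigoplus_bH_i(C^b)\otimes_k\nn^b.
\]
It sends the $b$-th summand into the summands $b$ and $b+1$, and its $b$-th diagonal component is the tensor product of $H_i(\alpha^b)$ with the inclusion $\nn^{b+1}\subseteq\nn^b$. For every $i$ there is an exact sequence
\begin{equation}\label{eq_HZ}
0\to\Coker H_i(\psi)\to H_i(Z)\to\Ker H_{i-1}(\psi)\to0.
\end{equation}

\medskip\noindent
\textsf{Step 2: $\lind_TA\le\max\{\lambda,\tau+1\}$.}
The complexes $D^b$ vanish in homological degrees above $\tau$. From the exact sequences
\[
0\to K^b\to L^b\to D^{b+1}\to0,\qquad0\to D^b\to L^b\to C^b\to0
\]
we obtain
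\begin{equation}\label{eq_KLC}
H_i(K^b)\cong H_i(L^b)\hookrightarrow H_i(C^b)\qquad\text{for }i>\tau,
\end{equation}
and the second map is bijective for $i>\tau+1$. So for $i>\tau$, the map $H_i(\psi)$ is triangular with injective diagonal components, and is therefore injective.

Let $i>\max\{\lambda,\tau+1\}$. Then $\Ker H_{i-1}(\psi)=0$, and $H_i(C^b)\cong H_i(L^b)=0$ for all $b$. By \eqref{eq_HZ}, $H_i(Z)=0$.

\medskip\noindent
\textsf{Step 3: if $\lambda>\tau$, then $\lind_TA\ge\lambda$.}
We may assume that $\lambda\ge1$. Let $b$ be the least index with $H_\lambda(L^b)\ne0$. By \eqref{eq_KLC}, $H_\lambda(C^b)\ne0$ and $H_\lambda(K^c)=0$ for $c<b$. So the $b$-th component of any element in the image of $H_\lambda(\psi)$ lies in $H_\lambda(C^b)\otimes_k\nn^{b+1}$. This is a proper submodule of $H_\lambda(C^b)\otimes_k\nn^b$. Hence $H_\lambda(\psi)$ is not surjective, and $H_\lambda(Z)\ne0$ by \eqref{eq_HZ}.

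\medskip
It remains to show that $H_{\tau+1}(Z)\ne0$ when $\tau\ne-\infty$. Together with Steps 2 and 3, this proves the theorem, because $\max\{\lambda,\tau+1\}=\tau+1$ when $\lambda\le\tau$.

Let $k'=k(\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_n)$ be a rational function field. For a point $a\in(k')^{m+n}$, let $Z(a)$ be the complex of $k'$-vector spaces obtained by evaluating the differential of $Z$ at $a$.

\medskip\noindent
\textsf{Step 4: $H_{\tau+1}(Z(0,\zeta))\ne0$.}
Setting $x_1=\dots=x_m=0$ kills the maps $\beta^b$ and the differentials of $K^b$ and $C^b$. It turns $\alpha^b$ into the natural map
\[
\overline\alpha^b\colon\Ker\varphi_{b+1}\to\Tor^R(k,U_b)\to\Coker\varphi_b.
\]
The map $S\to k'$, $y_l\mapsto\zeta_l$, is flat. So the homology of $Y^b\otimes_Sk'$ is $k'$, concentrated in degree $0$, and $\eta^b\otimes_Sk'$ is a quasi-isomorphism. By \eqref{eq_psi}, the map induced on homology by $\psi(0,\zeta)$ is therefore $\bigoplus_b\overline\alpha^b\otimes_kk'$.

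Let $b$ be the largest index such that $\varphi_b$ is non-zero in homological degree $\tau$. Then $1\le b\le s-1$. In that homological degree, $\Img\varphi_b$ is non-zero, lies in $\Ker\varphi_{b+1}$, and is killed by $\overline\alpha^b$. So $H_\tau(\psi(0,\zeta))$ is not injective, and the cone of $\psi(0,\zeta)$ has non-zero homology in degree $\tau+1$.

\medskip\noindent
\textsf{Step 5: $Z(\xi,\zeta)\cong Z(0,\zeta)$.}
Let $T'=T\otimes_kk'$, and let $\gamma$ be the graded $k'$-algebra automorphism of $T'$ given by
\[
\gamma(x_l)=x_l+\frac{\xi_l}{\zeta_1}\,y_1,\qquad\gamma(y_l)=y_l.
\]
By Lemma~\ref{lem_decomp}(i), we may compute $A$ with $J=\nn^2$. Hence
\[
A\otimes_kk'=\bigl(\widetilde F^s+\nn^sT'\bigr)/\nn^sT',\qquad\text{where }\widetilde F=\bigl(I+\nn(\mm+\nn)\bigr)T'.
\]
The ideals $\nn T'$ and $(\mm+\nn)T'$ are $\gamma$-stable. For $h\in I\subseteq\mm^2$ we have $\gamma(h)-h\in\nn(\mm+\nn)T'$. So $\gamma(\widetilde F)\subseteq\widetilde F$, and equality holds by comparing Hilbert functions.

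Let $X$ be the minimal resolution of $A$ over $T$. Applying $\gamma$ to the entries of the differential of $X\otimes_kk'$ gives a minimal resolution of
\[
\gamma\bigl(\widetilde F^s+\nn^sT'\bigr)/\gamma(\nn^sT')=A\otimes_kk'.
\]
The new resolution is thus isomorphic to $X\otimes_kk'$. Since $\gamma$ preserves degrees, passing to linear parts gives $\gamma(Z\otimes_kk')\cong Z\otimes_kk'$. Now evaluate at $(0,\zeta)$. Applying $\gamma$ and then evaluating at $(0,\zeta)$ is the same as evaluating at $(\xi,\zeta)$, which proves the claim.

\medskip
Evaluation at $(\xi,\zeta)$ identifies $k'$ with the fraction field of $T$. By Steps 4 and 5,
\[
H_{\tau+1}(Z)\otimes_Tk'\cong H_{\tau+1}(Z(\xi,\zeta))\ne0,
\]
as required.
\end{proof}

Combining Theorem~\ref{thm_ld} with Corollary~\ref{cor_tau}, we get the following.

\begin{cor}\label{cor_ld}
Let $\lambda=\max\{\lambda_s(I),\lambda_s(J)\}$. Then $\lambda\le\lind_TF^s\le\lambda+1$. The equality $\lind_TF^s=\lambda$ holds whenever each of $I$ and $J$ satisfies one of the conditions {\rm(i)--(iv)} of Corollary~\ref{cor_tau}.
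\end{cor}

It is shown in \cite[Corollary 7.2]{NV} that $F,\dots,F^s$ are all componentwise linear exactly when the first $s$ powers of $I$ and $J$ are. We can now treat a single power.

\begin{cor}
Over any field, $F^s$ is componentwise linear if and only if $\mm^{s-i}I^i$ and $\nn^{s-i}J^i$ are componentwise linear for all $1\le i\le s$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor_tau}, $\lambda_s(I)=0$ forces $\tau_s(I)=-\infty$, and likewise for $J$. Now apply Theorem~\ref{thm_ld}.
\end{proof}

The formula extends to any number of factors.

\begin{cor}\label{cor_many}
Let $r\ge2$. For $1\le j\le r$, let $(R_j,\mm_j)$ be a polynomial ring of positive dimension over $k$, and let $I_j\subseteq\mm_j^2$ be a homogeneous ideal. In $T=R_1\otimes_k\dots\otimes_kR_r$, put $E=\sum_{i<j}\mm_i\mm_j$ and $F=E+\sum_jI_j$. Then for all $s\ge1$,
\[
\lind_TF^s=\max_{j\in[1,r]}\{\lambda_s(I_j),\ \tau_s(I_j)+1\}.
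\]
\end{cor}

\begin{proof}
Let $\nn_j=\sum_{i\ne j}\mm_iT$ and $A_j=(F^s+\nn_j^s)/\nn_j^s$. The ideal $F$ is the fiber product of $I_j$ with an ideal of $\bigotimes_{i\ne j}R_i$. So Theorem~\ref{thm_ld} gives $\lind_TA_j=\max\{\lambda_s(I_j),\tau_s(I_j)+1\}$.

In the natural $\Z^r$-grading, $A_j$ lives in degrees $a$ with $|a|\ge2s$ and $|a|-a_j<s$. These conditions imply $a_j>|a|/2$, so they are mutually exclusive for different $j$. Hence $F^s\to\bigoplus_jA_j$ is surjective.

We claim that the kernel is $E^s$. It contains $E^s$, and it lives in degrees $a$ with $|a|\ge2s$ and $|a|-a_j\ge s$ for all $j$. For such $a$ we have $\sum_j\min\{a_j,s\}\ge2s$. So a monomial of degree $a$ has a divisor of total degree $2s$ whose degree in each block of variables is at most $s$. List the factors of this divisor block by block, and pair the $l$-th factor with the $(l+s)$-th. This shows that the monomial lies in $E^s$.

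Finally, $E$ is the edge ideal of a graph with chordal complement, so $E^s$ has a $2s$-linear resolution \cite{Fr,HHZ}. Now apply Lemma~\ref{lem_linear_sub}.
\end{proof}

\section{Examples in positive characteristic}\label{sect_example}

\begin{notn}\label{notn_example}
Let $\chara k=p>0$ and $N\ge2$, and fix a power $q$ of $p$ with $q\ge N$. Let $\Gamma=(\Z/3)^N$ and $R=k[x_c:c\in\Gamma]$.

A \emph{line} is a subset of $\Gamma$ obtained by fixing all coordinates but one. For a line $\ell$, let $\pp_\ell=(x_c:c\in\ell)$. For $\sigma\subseteq\{1,\dots,N\}$, let $e_\sigma\in\Gamma$ be the indicator vector of $\sigma$. For $c\in\Gamma$ and $\epsilon=\pm1$, put
\[
g_{c,\epsilon}=\prod_{|\sigma|\text{ even}}x_{c+\epsilon e_\sigma}-\prod_{|\sigma|\text{ odd}}x_{c+\epsilon e_\sigma}.
\]
This is a form of degree $2^{N-1}\ge2$. Define
\[
I=(g_{c,\epsilon}:c\in\Gamma,\ \epsilon=\pm1)+\sum_{\ell}\pp_\ell^{\,6q-2}\subseteq\mm^2,\qquad f=\prod_{c\in\Gamma}x_c^{2q-1}.
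\]
\end{notn}

For $N=2$ we may take $q=p$. Then $I$ is generated by the $2$-minors of a generic $3\times3$ matrix, together with the $(6p-2)$-th powers of the ideals of its rows and of its columns.

\begin{thm}\label{thm_example}
With Notation \ref{notn_example}, $f\notin I$ and $\mm f\subseteq I^N$.
\end{thm}

\begin{proof}
For a line $\ell$, let $\deg_\ell$ denote the degree in the variables of $\pp_\ell$. The set $\{c+\epsilon e_\sigma\}_\sigma$ either misses $\ell$ or meets it in two points, one with $|\sigma|$ even and one with $|\sigma|$ odd. So the binomials $g_{c,\epsilon}$ are homogeneous for every $\deg_\ell$, and $I$ is homogeneous for the multigrading $(\deg_\ell)_\ell$.

We have $\deg_\ell f=6q-3$ for all $\ell$. The ideals $\pp_\ell^{6q-2}$ are zero in this multidegree. So if $f$ were in $I$, it would lie in the ideal of the binomials $g_{c,\epsilon}$. This is impossible, since they vanish at the point $(1,\dots,1)$ and $f$ does not.

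Now fix $c\in\Gamma$, and write $g_{c,\pm1}=x_c\mu_\pm-\nu_\pm$, where $\mu_\pm$ and $\nu_\pm$ are squarefree monomials not divisible by $x_c$. The sets $\{c+e_\sigma\}_\sigma$ and $\{c-e_\sigma\}_\sigma$ meet only in $c$, so $\mu_+\mu_-$ is squarefree. Since $q\le2q-1$, we can write
\[
x_cf=(x_c\mu_+)^q(x_c\mu_-)^q\,h
\]
for a monomial $h$ not divisible by $x_c$. As $q$ is a power of $p$,
\[
(x_c\mu_\pm)^q-\nu_\pm^q=g_{c,\pm1}^q\in I^q\subseteq I^N.
\]
Hence $x_cf$ is congruent modulo $I^N$ to the monomial $w=\nu_+^q\nu_-^qh$.

This monomial has the same multidegree as $x_cf$. In particular $\deg_\ell w=6q-2$ for each of the $N$ lines $\ell$ through $c$. These lines are pairwise disjoint away from $c$, and $x_c$ does not divide $w$. Therefore
\[
w\in\prod_{\ell\ni c}\pp_\ell^{\,6q-2}\subseteq I^N,
\]
and so $x_cf\in I^N$.
\end{proof}

\begin{cor}\label{cor_example}
Use Notation \ref{notn_example}, and let $m=3^N$ and $2\le s\le N$.
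\begin{enumerate}[\quad\rm(i)]
\item For all $2\le i\le s$, the inclusion $\mm^{s-i}I^i\to\mm^{s-i+1}I^{i-1}$ induces a non-zero map on $\Tor^R_{m-1}(k,-)$. So does the inclusion $I^s\to I^{s-1}$.
\item We have $\tau_s(I)=\lambda_s(I)=m-1$.
\item Let $(S,\nn)$ be a polynomial ring over $k$ with $1\le\dim S\le m$, and let $J\subseteq\nn^2$ be any homogeneous ideal. Then the fiber product $F$ of $I$ and $J$ satisfies
\[
\lind_TF^s=m>m-1=\max_{i\in[1,s]}\bigl\{\lind_R(\mm^{s-i}I^i),\lind_S(\nn^{s-i}J^i)\bigr\}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For a homogeneous ideal $U\subseteq\mm$, there are isomorphisms, natural in $U$,
\[
\Tor^R_{m-1}(k,U)\cong\Tor^R_m(k,R/U)\cong\bigl((U:\mm)/U\bigr)(-m).
\]
If $I^N\subseteq U\subseteq U'\subseteq I$, then Theorem~\ref{thm_example} shows that $f$ defines an element of $(U:\mm)/U$ with non-zero image in $(U':\mm)/U'$. This applies to all the inclusions in (i).

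Ideals of $R$ have projective dimension at most $m-1$. So (i) and Corollary~\ref{cor_tau} give $m-1\le\tau_s(I)\le\lambda_s(I)\le m-1$, which is (ii). In the same way $\tau_s(J)\le\lambda_s(J)\le\dim S-1\le m-1$. Now (iii) follows from Theorem~\ref{thm_ld}.
\end{proof}

\begin{rem}
The class defined by $f$ has internal degree $m+\deg f=2q\cdot3^N$. This is divisible by $p$, as Proposition~\ref{prop_Tor}(i) requires. By Proposition~\ref{prop_Tor}(ii), no single ideal gives a counterexample for infinitely many $s$. Corollary~\ref{cor_example} shows that the threshold in Corollary~\ref{cor_tau}(iii) can be arbitrarily large.
\end{rem}

Our smallest example has nine variables, and we make no claim that this number is minimal.

\begin{quest}
What is the least dimension of a polynomial ring containing a homogeneous ideal $I\subseteq\mm^2$ with $\tau_s(I)\ne-\infty$ for some $s$?
\end{quest}

\section{An application to Golod rings}\label{sect_Golod}

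We need only one property of Golod rings: in the Koszul homology algebra of a Golod ring, any product of two classes of positive homological degree is zero \cite[Section 5.2]{Avr}. The next result shows that the theorem of Herzog and Huneke \cite{HHu} on powers fails in every positive characteristic.

\begin{cor}\label{cor_Golod}
Use Notation \ref{notn_example}. Let $T=R[y]$ and $H=IT+(y^2)$. Then $T/H^t$ is not Golod for any $2\le t\le N$.
\end{cor}

\begin{proof}
The ideal $H^t$ contains no linear form, so the variables minimally generate the maximal ideal of $T/H^t$. In the Koszul complex of $T/H^t$ on these variables, consider
\[
z_1=f\bigwedge_{c\in\Gamma}\dR x_c,\qquad z_2=y^{2t-1}\,\dR y.
\]
They are cycles, because $\mm f\subseteq I^N\subseteq H^t$ and $y^{2t}\in H^t$. Their product lies in the top homological degree, where there are no non-zero boundaries, and its coefficient is $fy^{2t-1}$. We have $H^t\subseteq IT+(y^{2t})$ and $f\notin I$, so $fy^{2t-1}\notin H^t$. Thus $[z_1][z_2]\ne0$.
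\end{proof}

In particular, over every field of positive characteristic there is a homogeneous ideal in ten variables whose square is not Golod.

\end{document}
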